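\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\it #1}\par\bigskip\noindent}

\begin{document}

\title{Calculable Thresholds and Predictivity of Quiver Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge coupling unification in $SU(3)^p$ quiver theories is examined with the
heavy spectrum calculated from the Lagrangian. For a class of vacua of abelian
${\cal N}=1$ orbifolds it is shown that the light theory is exactly
three-family trinification. The complete one-loop threshold correction from
the quiver breaking is found in closed form, and it is independent of the
breaking scale. An $SU(3)^{16}$ model has seven such vacua with embedding
indices $(3,5,8)$. If the remaining thresholds of the trinified theory are
neglected, two-loop running gives $\alpha_3(M_Z)$ between $0.1136$ and $0.1194$
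for all seven. One gives $0.1183$, with trinification at 6 PeV.
\end{abstract}

\head{Introduction}%
Unification of the gauge couplings does not require a desert extending to
$10^{16}$ GeV. If the standard model group lies diagonally in a product of
identical factors with a common coupling, the ratios of its couplings are
rational numbers fixed by the embedding, and they may be reached at a much
lower energy.

Frampton \cite{F} proposed such a model, with group $SU(3)^{12}$ and the
conditions $\sin^2\theta=1/4$, $\alpha_3/\alpha_2=5/2$ at a scale $M_U$.
Frampton, Rohm and Takahashi \cite{FRT} found agreement with data for
$M_U=3.8\pm0.4$ TeV, and stability between 2.5 and 5 TeV. They worked at one
loop and placed all new states at $M_U$. They also showed that lowering one
class of fermions to 2 TeV can destroy the agreement, and they singled out
flavor-changing neutral currents as the most serious constraint. In the later
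work known to us \cite{FK,KP,Rev,CFT} the heavy spectrum remains an assumption.
Ref.~\cite{FK} notes that there is no proof even that all the vector-like
fermions become heavy. Meanwhile color-octet vectors of QCD strength have been
excluded below 6.6 TeV \cite{CMS}.

Our approach is to break one conformal quiver to another, the $Z_3$ orbifold
\cite{KS} which is three-family trinification \cite{MMZ}. Such breaking is
known geometrically as partial resolution \cite{MP}, and its vacua and massive
multiplets have been studied with dimers \cite{dimer}. Thresholds have been
computed for one-dimensional chains of gauge groups near $10^{16}$ GeV
\cite{chain}. The cancellation of determinants found below is a discrete
relative of the appearance of torsion in the thresholds of \cite{FW}.

We shall obtain three things. The first is a closed formula for the threshold
correction from every state made heavy by the quiver breaking. The breaking
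scale drops out of it. The second is a sixteen-node model which can match
present data at two loops with these corrections included. The third is a bound
on flavor violation by its heavy octets, valid for any identification of the
quarks. The thresholds of the three-node theory itself depend on soft terms and
are not predicted, but we shall quantify their effect.

\head{Robustness of Predictions to Variation in the Breaking Scale}%
Let $\Gamma$ be an abelian group of order $p$, generated by nonzero elements
$e_1,e_2,e_3$ with $e_1+e_2+e_3=0$. The ${\cal N}=1$ orbifold theory \cite{KS}
has an $SU(3)$ factor at each node $j\in\Gamma$, with common coupling
$\alpha_U=g^2/4\pi$. Each arrow $j\to j+e_i$ carries a chiral bifundamental $X$
with kinetic term $\Tr X^\dagger X$. The nodes and arrows triangulate a torus,
every triangle is an oriented cycle, and the superpotential is
\begin{equation}
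{\cal W}=h\sum_{\rm triangles}\pm\,\Tr XX'X'' ,
\label{W}
\end{equation}
with opposite signs for adjacent triangles. The one-loop gauge $\beta$-functions
vanish. The anomalous dimension is $16\pi^2\gamma=6h^2-\frac{16}{3}g^2$, so
conformality requires $h^2=8g^2/9$ at leading order.

Give each node a type $a=C,W$ or $H$, with $k_a$ nodes of type $a$. Let $K_a$
consist of the nodes, arrows and triangles which involve only type $a$. We call
the assignment a {\it tiling} if
\begin{itemize}
\item[(i)] each $K_a$ is connected and contractible;
\item[(ii)] the triangles of $K_a$ can be grouped into adjacent pairs, forming
$f_a$ rhombi;
\item[(iii)] all triangles containing three types meet them in the same cyclic
order.
\end{itemize}
The arrow inside a rhombus is its {\it diagonal}. The other arrows of $K_a$ are
{\it links}. We set $\langle X_e\rangle=v_e{\bf 1}$ with $v_e>0$ on each link
$e$, and $\langle X\rangle=0$ elsewhere. The sides of a rhombus $f$ form two
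paths of length two with the same endpoints, and we require their products to
agree: $v_1v_2=v_3v_4\equiv\rho_f$.

This is a supersymmetric vacuum. The $SU(3)$ D-terms vanish because each
$\langle X\rangle$ is proportional to ${\bf 1}$. An F-term needs two links in
one triangle, so it can occur only for a diagonal, where it is
$\pm h(v_1v_2-v_3v_4)=0$. The links connect $K_a$, so the unbroken group is
$SU(3)_C\times SU(3)_W\times SU(3)_H$.

An arrow between different types is {\it forward} if it follows the order in
(iii), and {\it backward} otherwise. A triangle with exactly two types consists
of a link, a forward arrow and a backward arrow. Since each arrow borders two
triangles, these triangles join the mixed arrows into {\it strips}, along which
forward and backward arrows alternate. Let $m_s$ be the number of forward arrows
in the strip $s$, and let $P_a=\prod m_s$, taken over the strips touching type
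$a$.

Our main result is the following. {\it For every tiling, the massless charged
chiral multiplets are exactly three trinification families. When all $v_e$ equal
$v$, the trinification couplings are, at one loop in the $\overline{\rm DR}$
scheme,}
\begin{equation}
\frac1{\alpha_a}=\frac{k_a}{\alpha_U}+\delta_a,\qquad
\delta_a=\frac{3}{4\pi}\ln\frac{k_a^2}{P_a}
-\frac{3}{2\pi}(k_a-1)\ln\frac{h^2}{g^2},
\label{main}
\end{equation}
{\it whatever the value of $v$. For unequal $v_e$, $\delta_a$ is given by
Eq.~(\ref{general}) and depends only on their ratios.}

To prove this we first count strips. Let there be $B$ mixed arrows, and $T_n$
triangles with $n$ types. By (i) the Euler number of the torus is
$0=3-B+T_2+T_3$, while counting sides gives $2B=2T_2+3T_3$. Hence $T_3=6$.

A thin neighborhood of $K_a$ is a disc. Its boundary is a single circle, which
crosses every mixed arrow touching $K_a$ and all six three-type triangles. So no
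strip closes on itself, and the strips touching $K_a$ form one circuit of six.
Each three-type triangle ends one strip for each pair of types, so each pair has
three strips. The end arrows are forward by (iii), and a strip therefore has
$m_s-1$ backward arrows.

The links of $K_a$ form a connected plane graph $G_a$ whose bounded faces are
the rhombi. It has $\ell_a=k_a-1+f_a$ edges. Counting ends of arrows at nodes of
type $a$ gives $6k_a=2(\ell_a+f_a)+\sum_s(2m_s-1)$, that is,
\begin{equation}
\sum_s(m_s-1)=2(k_a-1-f_a).
\label{count}
\end{equation}

There are three kinds of massive multiplet charged under $SU(3)_a$.

{\it Vector octets.} Their squared mass matrix is $g^2$ times the Laplacian of
$G_a$ with edge weights $v_e^2$. There are $k_a-1$ of them, each absorbing one
link octet and contributing $\Delta b=-9+3=-6$. By the matrix-tree theorem,
\begin{equation}
\prod M^2=g^{2(k_a-1)}k_a\tau_a,\qquad
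\tau_a=\sum_{T}\prod_{e\in T}v_e^2 ,
\label{vec}
\end{equation}
where $T$ runs over the spanning trees of $G_a$.

{\it Chiral octets.} Put $X_e=v_e{\bf 1}+\xi_e$ on the links. A rhombus with
diagonal $X_f$ gives the mass term
\[
\pm h\rho_f\,\Tr X_f\left(\frac{\xi_1}{v_1}+\frac{\xi_2}{v_2}
-\frac{\xi_3}{v_3}-\frac{\xi_4}{v_4}\right).
\]
Up to the signs of its rows, the mass matrix is
$h\,{\rm diag}(\rho_f)\,R\,{\rm diag}(v_e^{-1})$, where $R$ is the oriented
face-edge incidence matrix of $G_a$. Now $R\,{\rm diag}(v_e^{-2})R^T$ is the
Laplacian of the dual graph with the outer face deleted. The spanning trees of
the dual are the complements of those of $G_a$, so its determinant is
$\tau_a/\prod v_e^2\neq0$. There are thus $f_a$ massive pairs of octets, each
with $\Delta b=6$, and
\begin{equation}
\prod M^2=h^{2f_a}\frac{\tau_a}{V_a},\qquad
V_a=\frac{\prod_e v_e^2}{\prod_f\rho_f^2}.
\label{oct}
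\end{equation}
Together with the $k_a-1$ absorbed octets, these account for all $\ell_a+f_a$
octets on links and diagonals.

{\it Bifundamentals.} Let $v_1,\dots,v_{2m-2}$ be the link values in the
successive triangles of a strip. The $i$th backward arrow couples to the $i$th
and $(i+1)$th forward arrows with masses $\pm hv_{2i-1}$ and $\mp hv_{2i}$. This
bidiagonal matrix has rank $m-1$. Exactly one forward bifundamental per strip
stays massless, and the nine strips give three families. The $m-1$ massive pairs
each have $\Delta b=3$ for both adjacent groups. By the Cauchy--Binet formula,
\begin{equation}
\prod M^2=h^{2(m-1)}Z_s,\qquad
Z_s=\sum_{r=1}^{m}\ \prod_{i<r}v_{2i-1}^2\prod_{r\le i<m}v_{2i}^2 .
\label{bif}
\end{equation}

The one-loop matching condition \cite{match} is
$\delta_a=(4\pi)^{-1}\sum\Delta b\,\ln(\mu^2/M^2)$. By Eq.~(\ref{count}),
$\sum\Delta b=-6(k_a-1)+6f_a+3\sum_s(m_s-1)=0$, so $\mu$ drops out. The
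polynomial $\tau_a$ cancels between Eqs.~(\ref{vec}) and (\ref{oct}), leaving
\begin{equation}
\delta_a=\frac{3}{4\pi}\ln\frac{k_a^2V_a^2}{\prod_sZ_s}
-\frac{3}{2\pi}(k_a-1)\ln\frac{h^2}{g^2}.
\label{general}
\end{equation}
Both $V_a^2$ and $\prod Z_s$ are homogeneous of degree $4(k_a-1-f_a)$ in the
$v_e$. For equal values $Z_s=m_sv^{2m_s-2}$, and Eq.~(\ref{main}) follows. This
completes the proof.

As a check, at $h=g$ Eq.~(\ref{main}) reads
$2\pi\delta_a=3\ln k_a-\frac32\sum_s\ln m_s$. This is the rescaling anomaly
\cite{NSVZ} for a gauge field spread over $k_a$ nodes and matter fields spread
over $m_s$ arrows. Note also that Eq.~(\ref{count}) implies $1\le P_a\le k_a^6$.
Apart from a common shift of $1/\alpha_U$, the correction grows at most as
$\ln k_a$, although the number of heavy states grows as $k_a$.

Equality of the $v_e$ can be enforced without tuning. Add to Eq.~(\ref{W}) the
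same effective operator for every arrow,
\begin{equation}
\Delta{\cal W}=\sum_e F(\det X_e),\qquad F(z)=\kappa\,(2v^6z^2-z^4).
\label{stab}
\end{equation}
Since $F'(0)=F'(v^3)=0$, each tiling with $v_e=v$ remains a vacuum. The only new
quadratic term is $\frac12F''(v^3)v^4\sum(\Tr\xi_e)^2$, so no charged mass
changes. A massless singlet, with link components $\xi$ and diagonal components
$x$, would obey $R\xi=0$ with $\xi$ a nonzero multiple of $R^Tx$. As $RR^T$ is
invertible, there is none. The vacuum is therefore isolated, and
Eq.~(\ref{main}) holds for any $\kappa\neq0$ and $v$. We neglect other
higher-dimension operators.

\head{The Sixteen-Node Model}%
Hypercharge is the sum of ${\rm diag}(\frac16,\frac16,-\frac13)$ in $SU(3)_W$
and ${\rm diag}(\frac23,-\frac13,-\frac13)$ in $SU(3)_H$, up to an overall sign.
Hence
\begin{equation}
(k_3,k_2,k_Y)=\left(k_C,\ k_W,\ \tfrac13k_W+\tfrac43k_H\right),
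\label{levels}
\end{equation}
and likewise for $(\delta_3,\delta_2,\delta_Y)$. Equal numbers of $W$ and $H$
nodes give $\sin^2\theta=3/8$, as in \cite{KP}. When comparing with \cite{FRT}
we therefore use its coupling relations, which correspond to
$(k_3,k_2,k_Y)=(2,5,15)$, and not its node assignment.

We take $\Gamma=Z_4\times Z_4$ and write the node $(i,j)$ as $ij$, with
$e_1=10$, $e_2=01$, $e_3=33$. Symmetries relate all 16 nodes and all 48 arrows.
There is thus a single anomalous dimension, and the conformal line of
Eq.~(\ref{W}) persists to all orders \cite{LS}. We choose
\[
(k_C,k_W,k_H)=(3,5,8),
\]
for which $\sin^2\theta=15/52$ and $\alpha_3/\alpha_2=5/3$ at tree level. Up to
translations, permutations of the $e_i$, and charge conjugation $j\to-j$, there
are exactly seven tilings with these indices. They are listed in Table 1.

\begin{center}
\begin{tabular}{|c|l|l|c|c|c|}\hline\hline
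 & $W$ NODES & DIAGONALS & $m_s$ ($CW$) & $m_s$ ($CH$) & $m_s$ ($WH$)\\ \hline
1 & 13,12,22,32,31 & 23--30 & 1,1,1 & 1,3,3 & 2,4,5\\
2 & 20,23,33,32,02 & 11--22 & 1,1,1 & 2,2,3 & 3,3,5\\
3 & 20,30,33,32,02 & 11--22, 12--23 & 1,1,2 & 1,2,3 & 2,3,5\\
4 & 12,13,03,32,21 & 20--30, 23--33 & 1,1,2 & 1,2,3 & 3,3,4\\
5 & 11,22,33,03,02 & 13--23, 20--30, 21--31 & 1,2,2 & 1,2,2 & 2,3,4\\
6 & 20,30,33,03,02 & 11--22, 12--23, 21--32 & 1,1,3 & 1,1,3 & 2,2,5\\
7 & 13,12,11,21,31 & 23--30, 22--33, 32--03 & 1,1,3 & 1,1,3 & 2,2,5\\
\hline\hline
\end{tabular}

\medskip
TABLE 1. The $C$ nodes are $00,10,01$, and the unlisted nodes are $H$.
\end{center}

To derive the list, let $q(j)$ be the number of arrows from $C$ nodes to $j$,
minus the number from $j$ to $C$ nodes. Count the $CW$ arrows with sign, triangle
by triangle. Two-type triangles give zero and each of the six three-type
triangles gives $\pm1$. Given (i), condition (iii) is therefore equivalent to
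$\sum_{j\in W}q(j)=\pm3$.

By (i) and (ii), $K_C$ is a path of three nodes, either straight or bent at
$120^\circ$. For the straight path $00,10,20$ the only nonzero values are $q=1$
at $01,33$ and $q=-1$ at $31,23$, which is insufficient. A bent path can be moved
to $10,00,01$. Then $q=1$ at $20,02,11,33$; $q=-1$ at $21,31,12,13$; and $q=0$
at $30,03,22,32,23$. We may still use the reflection $ij\to ji$.

Suppose the sum is $+3$. The positive nodes are mutually non-adjacent and $33$
has no negative neighbor, so a connected $W$ has three positive and two neutral
nodes. The neutral neighbors of $20$, $02$ and $11$ form the disjoint sets
$\{30,23\}$, $\{03,32\}$ and $\{22\}$. Hence $W$ consists of $33$, two other
positive nodes, and a neutral neighbor of each. This gives rows 2, 3, 5, 6 and
one case with the unpaired triangle $22,32,33$.

Suppose the sum is $-3$. If $W$ contains all four negative nodes, a positive node
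must join the pairs $21,31$ and $12,13$. Node $11$ gives row 7, while $20$ or $02$
leaves an unpaired triangle. Otherwise we may take $W$ to contain $12,13$, two
neutral nodes, and either $21$ or $31$. With $21$, including $22$ would isolate
the $H$ node $11$, so the connection runs through $32,03$. This is row 4. With
$31$, it runs through $32,22$, which is row 1; or through $32,03$, which isolates
$02$; or through $30,23$, which leaves an unpaired triangle.

In each surviving case $K_W$ is a path and $K_H$ is contractible, with the
diagonals shown. The $m_s$ follow by tracing the strips. For example, the forward
arrows of the three $WH$ strips in tiling 1 are
\begin{gather*}
\{02\to12,\ 03\to13\},\qquad \{11\to12,\ 21\to22,\ 21\to31,\ 30\to31\},\\
\{02\to31,\ 03\to32,\ 33\to22,\ 23\to12,\ 20\to13\}.
\end{gather*}
This tiling has $(P_C,P_W,P_H)=(9,40,360)$. At $h^2=8g^2/9$,
\begin{equation}
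(\delta_C,\delta_W,\delta_H)=(0.112,\ 0.113,\ -0.019).
\end{equation}
We shall find $\alpha_U^{-1}=6.99$, so all the heavy multiplets together shift
each coupling by less than $0.6\%$.

\head{Accuracy of Predictions at $\mu=M_Z$}%
Suppose that supersymmetry and trinification are broken at a scale $M$ below
$gv$, leaving the standard model. We drop terms of order $M^2/v^2$. There is no
one-loop running between $M$ and $gv$; the two-loop drift is estimated later.
With $\mu_0=200$ GeV and $t=\ln(M/\mu_0)$, the $\overline{\rm MS}$ couplings for
$i=3,2,Y$ obey
\begin{equation}
\alpha_i^{-1}(\mu_0)-\frac{b_i}{2\pi}t+\Theta_i
=\frac{k_i}{\alpha_U}+\delta_i+\frac{c_i}{12\pi}+\Delta_i .
\label{run}
\end{equation}
Here $b=(-7,-\frac{19}{6},\frac{41}{6})$, and $c=(3,2,0)$ converts from
$\overline{\rm DR}$. The residual threshold
$\Delta_i=(2\pi)^{-1}\sum_r\Delta b_i^r\ln(M/M_r)$ comes from the states of the
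three-node theory which are not in the standard model. The two-loop term is
\cite{MV}
\[
\Theta=-\frac1{8\pi^2}\left[
\begin{pmatrix}-26&9/2&11/6\\12&35/6&3/2\\44/3&9/2&199/18\end{pmatrix}
\begin{pmatrix}I_3\\I_2\\I_Y\end{pmatrix}
-\begin{pmatrix}2\\3/2\\17/6\end{pmatrix}I_{\rm top}\right].
\]
The integrals $I_j=\int_0^t\alpha_j\,dt'=(2\pi/b_j)\ln[\alpha_j(M)/\alpha_j(\mu_0)]$
and $I_{\rm top}=\int_0^t(y_t^2/4\pi)\,dt'$ are evaluated with one-loop running.

We use the values of Alam and Martin \cite{AM}, which correspond to
$\alpha_3(M_Z)=0.1179$:
\[
\alpha^{-1}_{3,2,Y}(\mu_0)=(9.4606,\ 30.0349,\ 97.5844),\qquad y_t(\mu_0)=0.924 .
\]
At $t=10.3$ these give $(I_3,I_2,I_Y,I_{\rm top})=(0.713,0.316,0.112,0.49)$ and
$\Theta=(0.2266,-0.1246,-0.1486)$. For $\Delta_i=0$, the two electroweak
equations in (\ref{run}) fix
\begin{equation}
2.3307\,t=23.788+\tfrac{32}{15}\delta_W-\tfrac43\delta_H .
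\label{t}
\end{equation}

The vector $w=(1318,-1923,459)/1318$ is orthogonal to both $k=(3,5,\frac{37}{3})$
and $b$. Contracting Eq.~(\ref{run}) with it removes $\alpha_U$ and the one-loop
running. At the reference point,
$w\cdot(c/12\pi-\alpha^{-1}(\mu_0)-\Theta)=0.023$. The quantity $w\cdot\Theta$
changes by $0.024$ per unit of $t$ and by $-0.025$ per unit of
$\alpha_3^{-1}(\mu_0)$. Also
$d\alpha_3^{-1}(\mu_0)=0.996\,d\alpha_3^{-1}(M_Z)$ \cite{AM}. The prediction is
therefore
\begin{equation}
\alpha_3^{-1}(M_Z)=8.482+1.03\left[\,0.023-0.024\,(t-10.3)
+w\cdot\delta+w\cdot\Delta\,\right],
\label{pred}
\end{equation}
where $w\cdot\delta=\delta_C-1.343\,\delta_W+0.464\,\delta_H$. Table 2 gives the
results for $\Delta_i=0$. This is the degeneracy assumption of \cite{FRT}, but
applied now only to the three-node theory.

\begin{center}
\begin{tabular}{|c|r|c|c|c|}\hline\hline
TILING & $w\cdot\delta$ & $t$ & $M$ (PeV) & $\alpha_3(M_Z)$\\ \hline
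1 & $-0.048$ & 10.32 & 6.1 & 0.1183\\
2 & $-0.123$ & 10.35 & 6.2 & 0.1194\\
3 & $0.091$ & 10.14 & 5.1 & 0.1162\\
4 & $0.129$ & 10.12 & 5.0 & 0.1157\\
5 & $0.242$ & 9.95 & 4.2 & 0.1141\\
6, 7 & $0.281$ & 9.99 & 4.3 & 0.1136\\ \hline\hline
\end{tabular}

\medskip
TABLE 2
\end{center}

The measured value is $0.1180\pm0.0009$ \cite{PDG}. All seven tilings lie within
$4\%$ of it, and tiling 1 lies well within the experimental error. The
uncertainty from the electroweak inputs is below $0.0002$.

For comparison we apply Eq.~(\ref{run}) to the 4 TeV relations, with all
logarithmic thresholds set to zero. Then $k=(2,5,15)$, $w=(245,-356,86)/245$,
$t=2.97$ and $\Theta=(0.087,-0.045,-0.054)$. The result is
$\alpha_3^{-1}(\mu_0)=9.26$, or $\alpha_3(M_Z)=0.121$, about three standard
deviations high.

\head{Precision Electroweak and Flavor Data}%
With $M$ of several PeV, corrections to $S$ and $T$ are suppressed by
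$M_Z^2/M^2<10^{-9}$. The more serious concern in \cite{FRT} was that the extra
gauge bosons of the quiver couple differently to different families. By
Eq.~(\ref{main}), these bosons can now be made heavy without altering the
one-loop prediction.

The strongest limit is on the coefficient $C_4$ of
$(\bar s_Rd_L)(\bar s_Ld_R)$, which the heavy color octets generate. Let $\Pi_j$
project onto the arrows attached to the $C$ node $j$. For either chirality put
$z_j=\langle s|\Pi_j|d\rangle$, where $d$ and $s$ are any orthonormal light
states. Then $\sum z_j=0$, and $\sum|z_j|\le1$ by the Cauchy--Schwarz inequality.
It follows that $|z_j|\le\frac12$ and $\sum|z_j|^2\le\frac12$.

The two octets have squared masses $g^2v^2$ and $3g^2v^2$. After a Fierz
transformation their exchange gives $|C_4|=g^2|\sum_r z_r^Lz_r^R/M_r^2|$, where
$z_r$ are the components of $z$ along the mass eigenvectors. Hence
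\begin{equation}
|C_4|\le\frac1{2v^2}
\end{equation}
for every identification of the quarks and for arbitrary phases.

At $gv=100M$ in tiling 1 this bound is $2.4\times10^{-12}\ {\rm TeV}^{-2}$. The
$\epsilon_K$ limit quoted at 1 TeV in \cite{INP} is
$2.6\times10^{-11}\ {\rm TeV}^{-2}$, which leaves room for the QCD enhancement by
a factor of about three. Operators of a single chirality are also of order
$1/v^2$, and their limits are at least a hundred times weaker. Flavor violation
by the states at $M$ depends on the soft terms and is not covered by this bound.

\head{Residual Threshold Effects}%
We now show that the three-node theory can be broken to the standard model with
no light charged exotics. Call its fields $Q_i$, $Q_i^c$ and $L_i$, where the rows
and columns of $L_i$ carry $SU(3)_W$ and $SU(3)_H$. The six three-type triangles
give couplings $QLQ^c$ of size $h_\sigma=h/\sqrt{m_sm_{s'}m_{s''}}$.

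We add $\lambda\sum_i\det L_i$, a coupling of the kind used in \cite{MMZ}. It
descends from determinants on the forward $WH$ arrows. These involve no links, so
they change neither the vacuum nor the heavy masses. They break the quiver
symmetry, but enter the gauge couplings only at two loops. As soft terms of the
three-node theory we take gaugino masses, large positive squared masses for the
squarks, and
\begin{equation}
V_{\rm soft}=-m^2\sum_i\Tr L_i^\dagger L_i+m_0^2\,\Tr L_0^\dagger L_0
+(A\det L_1+{\rm h.c.}),
\end{equation}
with $L_0=\sum_iL_i/\sqrt3$.

Write $L_i=L_0/\sqrt3+\sum_{\alpha=1,2}n_i^\alpha N_\alpha$, where the $n_i$ are
three plane vectors of length $\sqrt{2/3}$ at $120^\circ$. For large $m_0$ it is
enough to prove stability in the $N_\alpha$. Let $\Phi$ be the $2\times3$ matrix
formed by their third rows, and let $y=\Tr\Phi\Phi^\dagger$. With the other rows
zero, the F-terms and the $A$-term vanish, and
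\[
V=-m^2y+\left(\frac{g_W^2}{6}+\frac{g_H^2}{24}\right)y^2
+\frac{g_H^2}{4}\Tr\left(\Phi\Phi^\dagger-\frac y2{\bf 1}\right)^2 .
\]
The minima have $\Phi\Phi^\dagger=u^2{\bf 1}$. They form one gauge orbit,
represented by $\Phi=(0\,|\,u{\bf 1}_2)$, and the Hessian is positive transverse
to it. The unbroken group is that of the standard model.

The first two rows are weak doublets. Denote those in the first column by
$a_\alpha$, and those in the other two columns by the $2\times2$ matrix $S$. At
$A=0$ their quadratic potential is
\[
\frac{V_2}{u^2}=\left(\tfrac23\lambda^2-g_W^2-\tfrac12g_H^2\right)|a|^2
-g_W^2\left(|S|^2-\tfrac12|\Tr S|^2\right)
+\lambda^2\sum_i|n_i^TS\,\epsilon\, n_i|^2 ,
\]
where $\epsilon$ is the antisymmetric $2\times2$ matrix. The trace of $S$ is the
Goldstone doublet. The antisymmetric part has eigenvalue
$\frac23\lambda^2-g_W^2$, and the two traceless symmetric parts have
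$\frac13\lambda^2-g_W^2$. Since $g_H<g_W$, the vacuum is a local minimum at tree
level when $\lambda^2>3g_W^2\simeq1.08$.

The $A$-term adds to the doublet mass matrix a Hermitian form with one positive
and one negative eigenvalue, which annihilates the Goldstone direction. As $|A|$
increases, exactly one physical doublet therefore reaches zero mass. It can be
tuned to serve as the Higgs doublet.

Among the fermions, the $\lambda$ term gives three Dirac doublets of mass
$\lambda u\sqrt{2/3}$. The charged gauginos of the broken generators, with the
partners of the Goldstone bosons, give one more Dirac doublet and two charged
Dirac singlets. The extra quarks $D_i$ have the mass term
$u\sum_\sigma\pm h_\sigma D_i\,(n_j\cdot d^c_k)$, where $\sigma=(ijk)$ runs over
the six triangles. The two ends of the strip of $Q^c_k$ meet different $L_j$,
because the strips around $K_H$ form a single circuit. No two $n_j$ are parallel,
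so no combination of the $D_i$ is massless. The massless charged fermions are thus
exactly those of the standard model.

Each state $r$ at this scale enters Eq.~(\ref{pred}) with weight
$\omega_r=w\cdot\Delta b^r$. The weights are shown in Table 3.

\begin{center}
\begin{tabular}{|l|r||l|r|}\hline\hline
FERMIONS, VECTORS & $\omega$ & COMPLEX SCALARS & $\omega$\\ \hline
gluino & $2.00$ & $3\,(3,2)_{1/6}$ & $-1.13$\\
wino & $-1.95$ & $3\,(3,1)_{2/3}$ & $0.96$\\
3 Dirac $(3,1)_{-1/3}$ & $2.46$ & $9\,(3,1)_{-1/3}$ & $1.85$\\
4 Dirac $(1,2)_{1/2}$ & $-2.96$ & $7\,(1,2)_{1/2}$ & $-1.30$\\
2 Dirac $(1,1)_1$ & $0.93$ & $1\,(1,1)_1$ & $0.12$\\
1 vector $(1,2)_{1/2}$ & $3.89$ & & \\
2 vectors $(1,1)_1$ & $-4.88$ & & \\ \hline\hline
\end{tabular}

\medskip
TABLE 3
\end{center}

The weights sum to zero, and the positive ones sum to $12.2$. Consequently
\begin{equation}
|w\cdot\Delta|\le\frac{12.2}{2\pi}\ln\frac{M_{\rm max}}{M_{\rm min}} .
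\end{equation}
In the model of \cite{FRT}, the four heavy weak-triplet gauge bosons alone have
weight $4\times7\times356/245=40.7$.

The remaining uncertainty is not negligible. Doubling the gluino mass raises
$\alpha_3(M_Z)$ by $0.003$. Moreover the spectrum cannot be exactly degenerate,
since the vectors in Table 3 have masses $g_Wu$ and $g_Hu/\sqrt2$. The condition
$w\cdot\Delta=0$ can always be met by a choice of the gluino mass, but we have
not derived it.

Finally we estimate the two-loop drift between $M$ and $gv$. There
$d\alpha_a^{-1}/d\ln\mu=(3/2\pi)\sum\gamma$, summed over the six bifundamentals
charged under $SU(3)_a$. For a field between types $a$ and $a'$,
\[
16\pi^2\gamma=3(h_\sigma^2+h_{\sigma'}^2)+2\lambda^2-\tfrac83(g_a^2+g_{a'}^2),
\]
where $\sigma,\sigma'$ are the ends of its strip and $\lambda$ occurs only for the
$L_i$. Tiling 1 has $\sum h_\sigma^2=1.1h^2=1.76$ and
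$g^2_{C,W,H}=(0.596,0.358,0.225)$. With $\lambda^2=1.2$, the family sums of
$16\pi^2\gamma$ for $CW$, $CH$ and $WH$ are $-2.4$, $-1.3$ and $7.8$. This adds
$0.024\ln(gv/M)$ to the bracket in Eq.~(\ref{pred}). To leading logarithmic
accuracy, raising $gv$ to $100M$ lowers $\alpha_3(M_Z)$ only from $0.1183$ to
$0.1167$.

\head{Discussion}%
For the vacua studied here, the threshold effects of quiver breaking no longer
have to be assumed small. They are given by Eq.~(\ref{main}) as logarithms of
rational numbers read from the quiver, and all the vector-like multiplets are
shown to be massive. The breaking scale, which could vary by a factor of two in
\cite{FRT}, is arbitrary at one loop. In our example, changing it by a factor of a
hundred moves $\alpha_3(M_Z)$ by about $1.4\%$ at two loops, and this is enough to
remove the flavor problem of the extra gauge bosons.

The numerical agreement is more conditional than the formula. The indices
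$(3,5,8)$ were chosen with knowledge of the data, and the soft spectrum can shift
Table 2 by several percent or more. The weak scale must be tuned against a scale
of several PeV. We have shown only local stability of the final vacuum, and have
not addressed the Higgs mass or the pattern of quark and lepton masses. A theory
of the soft terms would fix $w\cdot\Delta$, the only one-loop quantity left
undetermined in Eq.~(\ref{pred}).

\begin{thebibliography}{99}
\bibitem{F} P.~H.~Frampton, Mod. Phys. Lett. A{\bf 18}, 1377 (2003),
hep-ph/0208044.
\bibitem{FRT} P.~H.~Frampton, R.~M.~Rohm and T.~Takahashi, Phys. Lett.
B{\bf 570}, 67 (2003), hep-ph/0302074.
\bibitem{FK} P.~H.~Frampton and T.~W.~Kephart, hep-ph/0306053.
\bibitem{KP} T.~W.~Kephart and H.~P\"as, hep-ph/0109111; hep-ph/0402228.
\bibitem{Rev} P.~H.~Frampton and T.~W.~Kephart, arXiv:0706.4259.
\bibitem{CFT} C.~Corian\`o, P.~H.~Frampton and A.~Tatullo, arXiv:2005.12216.
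\bibitem{CMS} CMS Collaboration, JHEP {\bf 05}, 033 (2020), arXiv:1911.03947.
\bibitem{KS} S.~Kachru and E.~Silverstein, Phys. Rev. Lett. {\bf 80}, 4855
(1998); A.~Lawrence, N.~Nekrasov and C.~Vafa, Nucl. Phys. B{\bf 533}, 199 (1998).
\bibitem{MMZ} E.~Ma, M.~Mondrag\'on and G.~Zoupanos, hep-ph/0407236.
\bibitem{MP} D.~R.~Morrison and M.~R.~Plesser, hep-th/9810201; C.~Beasley,
B.~R.~Greene, C.~I.~Lazaroiu and M.~R.~Plesser, hep-th/9907186.
\bibitem{dimer} S.~Franco, A.~Hanany, K.~D.~Kennaway, D.~Vegh and B.~Wecht,
hep-th/0504110; I.~Garc\'{\i}a-Etxebarria, F.~Saad and A.~M.~Uranga,
hep-th/0603108; hep-th/0605166.
\bibitem{chain} C.~Cs\'aki, G.~D.~Kribs and J.~Terning, hep-ph/0107266;
C.~D.~Carone, hep-ph/0503069.
\bibitem{FW} T.~Friedmann and E.~Witten, hep-th/0211269.
\bibitem{match} S.~Weinberg, Phys. Lett. B{\bf 91}, 51 (1980); L.~J.~Hall, Nucl.
Phys. B{\bf 178}, 75 (1981); I.~Antoniadis, C.~Kounnas and K.~Tamvakis, Phys.
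Lett. B{\bf 119}, 377 (1982).
\bibitem{NSVZ} M.~Shifman, Int. J. Mod. Phys. A{\bf 11}, 5761 (1996);
N.~Arkani-Hamed and H.~Murayama, hep-th/9707133.
\bibitem{LS} R.~G.~Leigh and M.~J.~Strassler, Nucl. Phys. B{\bf 447}, 95 (1995).
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl. Phys. B{\bf 222}, 83 (1983).
\bibitem{AM} Z.~Alam and S.~P.~Martin, arXiv:2211.08576, Eqs.~(1.11)--(1.16)
and (3.5)--(3.10).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev.
D{\bf 110}, 030001 (2024).
\bibitem{INP} G.~Isidori, Y.~Nir and G.~Perez, arXiv:1002.0900, Table I.
\end{thebibliography}

\end{document}
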